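\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[The conformal gap theorem via harmonic forms]{A short proof of the conformal gap theorem for $\mathbb{CP}^2$ via harmonic two-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the conformally invariant gap theorem of Chang, Gursky and Zhang, with an explicit constant: a closed oriented four-manifold with $b_2^+>0$ that carries a metric of positive Yamabe constant with $\int\|W\|^2\,dv<4(1+\frac{1}{123})\int\sigma_2(P)\,dv$ is diffeomorphic to $\CP^2$. No geometric flow or compactness theorem for metrics is used. A Bochner argument shows that a non-trivial self-dual harmonic two-form has no zeros, and the manifold is then identified by the classification of symplectic four-manifolds of positive scalar curvature.
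\end{abstract}

\maketitle

\section{Introduction}

In \cite{CGZ}, Chang, Gursky and Zhang complemented the sphere theorem of Chang, Gursky and Yang \cite{CGY03} with a gap theorem for the complex projective plane. Here we give a simpler proof of their theorem, which also produces a numerical value for the gap. We first fix some notation.

Throughout, $M^4$ is smooth, closed, connected and oriented. For a metric $g$ we write $R$ for the scalar curvature, $E$ for the trace-free Ricci tensor, $W=W^++W^-$ for the Weyl tensor, and $P=\frac12(Ric-\frac16Rg)$ for the Schouten tensor. If $\{e^i\}$ is an orthonormal coframe, the two-forms $e^i\wedge e^j$, $i<j$, are taken to be orthonormal. The pointwise Hilbert--Schmidt norm of an operator on two-forms is denoted by $\|\cdot\|$, while $|E|^2=\sum_{i,j}E_{ij}^2$. The second elementary symmetric function of the eigenvalues of $P$ satisfies
\begin{equation}\label{sigma2}
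4\sigma_2(P)=\frac{1}{24}R^2-\frac12|E|^2 .
\end{equation}
The integrals of $\sigma_2(P)$ and of $\|W^\pm\|^2$ are conformally invariant. So is the Yamabe constant $Y=Y(M^4,[g])$, the infimum of the total scalar curvature over unit-volume metrics in $[g]$. Equivalently, $Y$ is the best constant in
\begin{equation}\label{Sobolev}
Y\|\phi\|_{L^4}^2\leq\int\big(6|\nabla\phi|^2+R\phi^2\big)\,dv,\qquad \phi\in W^{1,2}(M^4).
\end{equation}
As in \cite{CGZ}, let $\mathcal{Y}_2^+(M^4)$ be the set of metrics with $Y>0$ and $\int\sigma_2(P)\,dv>0$, and for such a metric put
\[
\beta(M^4,[g])=\frac{\int\|W\|^2\,dv}{\int\sigma_2(P)\,dv}.
\]

By \cite{CGY03}, the inequality $\beta<4$ forces $M^4$ to be diffeomorphic to $S^4$; the Fubini--Study metric has $\beta=4$. The following result is \cite[Theorem A]{CGZ}, where it is proved for an unspecified $\epsilon>0$.

\begin{thmA}
Let $\epsilon=\frac1{123}$. If $b_2^+(M^4)>0$ and there is a metric $g\in\mathcal{Y}_2^+(M^4)$ with
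\begin{equation}\label{pinchA}
\beta(M^4,[g])<4(1+\epsilon),
\end{equation}
then $M^4$ is diffeomorphic to $\CP^2$.
\end{thmA}

We deduce it from a statement about harmonic forms, in which $W^-$ plays no part.

\begin{thmB}
Let $\epsilon=\frac1{123}$. If $g\in\mathcal{Y}_2^+(M^4)$ satisfies
\begin{equation}\label{pinchB}
\int\|W^+\|^2\,dv<4(1+\epsilon)\int\sigma_2(P)\,dv,
\end{equation}
then every self-dual harmonic two-form $\omega\not\equiv0$ is nowhere zero.
\end{thmB}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Gursky \cite{Gur98} proved that $\int\|W^+\|^2\,dv\geq4\int\sigma_2(P)\,dv$ when $Y>0$ and $b_2^+>0$, with equality exactly when $[g]$ contains a K\"ahler--Einstein metric. Theorem B says that near equality $[g]$ is still of \emph{symplectic type}. LeBrun \cite{LeB15} studied the Weyl functional on such conformal classes, taking the absence of zeros as a hypothesis.

\item Some pinching is necessary in Theorem B. Poon's self-dual metrics \cite{Poon86} on $\CP^2\#\CP^2$ belong to $\mathcal{Y}_2^+$ and have $\beta=12$, but this manifold has no symplectic form.
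\end{enumerate}

\medskip

The proof in \cite{CGZ} solves the modified Yamabe problem of \cite{Gur00} and runs the Ricci flow from the solution. It then establishes $L^2$, $L^3$, $L^\infty$ and derivative estimates for the curvature, and passes to a limit of a sequence of putative counterexamples. Recently Lai \cite{Lai} proved Conjecture 1.1 of \cite{CGZ} and a gap theorem for $S^2\times S^2$, using a fourth-order flow and an analysis of its bubbles. For the case $b_2^+>0$ of the conjecture he quotes \cite{CGZ}.

Our proof of Theorem B has two steps. First, we attach to $\omega$ a curvature term $K$, which vanishes when $\omega$ is parallel. A linear eigenvalue problem gives a conformal metric for which $K$ and $E$ are small in $L^2$. Second, a Weitzenb\"ock formula shows that in this metric
\[
X(t)=\bigg\|\frac{\nabla\omega}{\sqrt{|\omega|^2+t^2}}\bigg\|_{L^4}
\qquad\text{satisfies}\qquad
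cX(t)\leq2\|K\|_{L^2}+X(t)^2
\]
for all $t>0$, where $c^2>8\|K\|_{L^2}$. Thus $X$ omits the value $c/2$, and since it tends to zero as $t\to\infty$, it is bounded. A zero of $\omega$, however, would make $X$ unbounded as $t\to0$.

The choice of metric in the first step is a variant of the modified scalar curvature method of Gursky \cite{Gur98,Gur00} and Gursky--LeBrun \cite{GL98}. In the second step, the Weitzenb\"ock formula is a standard one from gauge theory \cite[Chapter 6]{FU}, and the pairing of a quadratic inequality with a continuity argument is modelled on Uhlenbeck's construction of Coulomb gauges \cite{Uhl82}. What is new is their application to $\nabla\omega/\sqrt{|\omega|^2+t^2}$.

To pass from Theorem B to Theorem A we quote one deep result which is not used in \cite{CGZ}: the theorem of Liu and Ohta--Ono (Theorem \ref{LOO} below), which rests on the work of Taubes \cite{Tau95} and McDuff \cite{McD90}. It involves no curvature pinching, and enters only in the last paragraph, after the symplectic form has been found. That paragraph is valid for any $\epsilon\leq1$, so a positive answer to the following question would settle Conjecture 1.2 of \cite{CGZ} when $b_2\neq0$.

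\begin{question}
Does Theorem B hold with $\epsilon=1$?
\end{question}

\section{Preliminaries}

We begin with the classification just mentioned; see also \cite[Theorem 6.14]{LeB26}.

\begin{theorem}[Liu \cite{Liu96}, Ohta--Ono \cite{OO96}]\label{LOO}
Suppose a closed connected symplectic four-manifold admits a Riemannian metric of positive scalar curvature. Then, with its symplectic orientation, it is diffeomorphic to $N\#k\overline{\CP}{}^2$ for some $k\geq0$, where $N$ is $\CP^2$ or an $S^2$-bundle over a closed Riemann surface.
\end{theorem}

Next we recall some standard formulas (see \cite{Besse,FU}). The restriction of the curvature operator to the bundle $\Lambda^+$ of self-dual two-forms is
\[
\mathcal{R}|_{\Lambda^+}=\Big(W^++\frac{R}{12}\Big)+B,\qquad B:\Lambda^+\to\Lambda^-,\qquad\|B\|=\frac12|E|.
\]
The curvature $F$ of the Levi-Civita connection on $\Lambda^+\subset\mathfrak{so}(TM)$ acts by commutators, and the commutator on $\Lambda^+$ is $\sqrt2$ times a cross product. Hence, if $\eta_1,\eta_2,\eta_3$ is an orthonormal basis of $\Lambda^+$ and $J_a=\eta_a\times(\cdot)$ for the appropriate orientation of $\Lambda^+$, the self-dual and anti-self-dual parts of $F$ are
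\begin{equation}\label{F}
F^+=\sqrt2\sum_{a}\Big(W^++\frac R{12}\Big)\eta_a\otimes J_a,\qquad
F^-=\sqrt2\sum_aB\eta_a\otimes J_a .
\end{equation}
A self-dual two-form $\omega$ is harmonic if and only if it is closed, which is a conformally invariant condition. In that case
\begin{equation}\label{Bochner}
\nabla^*\nabla\omega=2W^+\omega-\frac R3\omega .
\end{equation}

For a $\Lambda^+$-valued one-form $A=\sum_ie^i\otimes A_i$, let $dA$ be the covariant exterior derivative, $d^\pm A$ its self-dual and anti-self-dual parts, and $d^*A=-\sum_i\nabla_iA_i$. Define
\[
\D A=\big(d^*A,\ \sqrt2\,d^+A\big).
\]
The two halves of a decomposable two-form have equal length, so $|\iota_\xi A|^2+2|(\xi\wedge A)^+|^2=|\xi|^2|A|^2$ for every covector $\xi$. Therefore, for any smooth function $h$,
\begin{equation}\label{Leibniz}
|\D(hA)|\leq|h|\,|\D A|+|dh|\,|A| .
\end{equation}

\begin{lemma}\label{coercive}
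If $R\geq0$, then every smooth $\Lambda^+$-valued one-form $A$ satisfies
\[
\int|\D A|^2\,dv\geq\Big(\frac Y6-3\|E\|_{L^2}\Big)\|A\|_{L^4}^2 .
\]
\end{lemma}

\begin{proof}
We sum over repeated indices. Since $|dA|^2=|\nabla A|^2-\langle\nabla_iA_j,\nabla_jA_i\rangle$, integrating by parts and commuting derivatives gives
\[
\int\big(|d^*A|^2+|dA|^2\big)\,dv=\int\big(|\nabla A|^2+Ric_{ij}\langle A_i,A_j\rangle+\langle F_{ij}A_i,A_j\rangle\big)\,dv .
\]
Stokes' theorem for the three-form $\langle A\wedge dA\rangle$, together with $ddA=F\wedge A$, gives
\[
\int\big(|d^+A|^2-|d^-A|^2\big)\,dv=\int\langle A\wedge F\wedge A\rangle=-\int\langle(*F)_{ij}A_i,A_j\rangle\,dv .
\]
When we add these identities, $F^+$ cancels:
\[
\int|\D A|^2\,dv=\int\Big(|\nabla A|^2+\frac R4|A|^2+E_{ij}\langle A_i,A_j\rangle+2\langle F^-_{ij}A_i,A_j\rangle\Big)\,dv .
\]
The matrix of the anti-self-dual form $\sqrt2B\eta_a$ has operator norm $|B\eta_a|$, and $J_a$ has operator norm one. So \eqref{F} implies
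\[
\big|\langle F^-_{ij}A_i,A_j\rangle\big|\leq\sum_a|B\eta_a|\,|A|^2\leq\sqrt3\,\|B\|\,|A|^2\leq|E|\,|A|^2 .
\]
Also $|E_{ij}\langle A_i,A_j\rangle|\leq|E|\,|A|^2$. By Kato's inequality and $R\geq0$,
\[
\int|\D A|^2\,dv\geq\int\Big(\big|\nabla|A|\big|^2+\frac R6|A|^2-3|E|\,|A|^2\Big)\,dv .
\]
Now apply \eqref{Sobolev} and the Cauchy--Schwarz inequality.
\end{proof}

The last lemma of this section is the test we will use to exclude zeros.

\begin{lemma}\label{zeros}
Let $\omega\not\equiv0$ be a smooth two-form on $(M^4,g)$, and let $\rho_t=(|\omega|^2+t^2)^{1/2}$. If $\omega$ has a zero, then $\|d\log\rho_t\|_{L^4}\to\infty$ as $t\to0^+$.
\end{lemma}

\begin{proof}
As $M^4$ is connected, the zero set of $\omega$ has a boundary point. In geodesic polar coordinates $(r,\theta)$ about this point, there are a radius $r_0$, less than the injectivity radius, and a non-empty open set $U\subset S^3$ such that $|\omega|$ has a positive lower bound on $\{r_0\}\times U$. On the other hand $|\omega|\leq Cr$, so $\rho_t\leq Ct$ where $r=t$. Here and below, $C$ denotes constants independent of $t$ and $\theta$. For $t<r_0$ put $L=\log(r_0/t)$. Along the ray in any direction $\theta\in U$, H\"older's inequality gives
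\[
L-C\leq\int_t^{r_0}|d\log\rho_t|\,dr\leq L^{3/4}\Big(\int_t^{r_0}|d\log\rho_t|^4\,r^3\,dr\Big)^{1/4}.
\]
For small $t$ the last integral is therefore at least $L/16$. Since $dv$ is comparable to $r^3\,dr\,d\theta$, integration over $U$ yields $\int|d\log\rho_t|^4\,dv\geq L/C\to\infty$.
\end{proof}

\section{Metrics adapted to a harmonic form}

The only equation we need to solve is linear.

\begin{lemma}\label{eigen}
Suppose $Y>0$.
\begin{enumerate}
\item[(i)] For each smooth function $f>0$ there is a metric $\tilde g=u^2g$ with scalar curvature $\mu u^{-2}f$, where $\mu$ is a constant and $0<\mu\leq\int R_g\,dv_g\big/\int f\,dv_g$.
\item[(ii)] $96\int\sigma_2(P)\,dv\leq Y^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu=\inf_{u\neq0}\int(6|\nabla u|^2+Ru^2)\,dv\big/\int fu^2\,dv$ be the lowest eigenvalue of the problem $-6\Delta u+Ru=\mu fu$, and let $u$ be a smooth positive eigenfunction. Then $\mu>0$ by \eqref{Sobolev}, and the constant test function gives the upper bound. The scalar curvature of $u^2g$ is $u^{-3}(-6\Delta u+Ru)=\mu u^{-2}f$. This proves (i).

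Part (ii) is well known. To obtain it, apply (i) with $f=1$ to any unit-volume metric $g$ in the conformal class. By \eqref{sigma2},
\[
96\int\sigma_2(P)\,dv\leq\int R_{\tilde g}^2\,dv_{\tilde g}=\mu^2\leq\Big(\int R_g\,dv_g\Big)^2,
\]
and we take the infimum over $g$.
\end{proof}

Fix a self-dual harmonic two-form $\omega\not\equiv0$. Where $\omega\neq0$, put $\nu=\omega/|\omega|$. At a zero of $\omega$, let $\nu$ be any unit eigenvector for the largest eigenvalue of $W^+$. Define a function $\lambda$ and an endomorphism $K$ of $\Lambda^+$ by
\[
\lambda=\langle W^+\nu,\nu\rangle,\qquad K=W^++\frac R{12}-\frac R4\,\nu\otimes\nu .
\]
The function $\lambda$ is continuous off the zero set of $\omega$. It never exceeds the largest eigenvalue of $W^+$, and equals it on the zero set. Hence $\lambda$ is bounded and upper semicontinuous. Replacing $g$ by $u^2g$ replaces $\lambda$ by $u^{-2}\lambda$. Since $W^+$ is trace-free,
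\begin{equation}\label{normK}
\|K\|^2=\|W^+\|^2-\frac12R\lambda+\frac1{24}R^2 .
\end{equation}
In particular $\|K\|$ is bounded and measurable. We will never differentiate $K$; it enters through the following identity.

\begin{lemma}\label{Domega}
At every point, $|\D(\nabla\omega)|=2\|K\|\,|\omega|$.
\end{lemma}

\begin{proof}
Choose an oriented orthonormal basis of $\Lambda^+$ with $\eta_1=\nu$, so that $\omega=|\omega|\eta_1$. By \eqref{Bochner} and \eqref{F},
\begin{align*}
d^*(\nabla\omega)&=\nabla^*\nabla\omega=2|\omega|\,K\eta_1,\\
\sqrt2\,d^+(\nabla\omega)&=\sqrt2\,F^+\omega=2|\omega|\,\big(K\eta_3\otimes\eta_2-K\eta_2\otimes\eta_3\big).
\end{align*}
The squared norms add up to $4|\omega|^2\|K\|^2$.
\end{proof}

\begin{proposition}\label{gauge}
Suppose $Y>0$. For every $\delta>0$ there is a metric in $[g]$ with $R>0$ and
\begin{equation}\label{deficit}
\int\Big(\|K\|^2+\frac12|E|^2\Big)\,dv\leq\int\|W^+\|^2\,dv-4\int\sigma_2(P)\,dv+\delta .
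\end{equation}
\end{proposition}

\begin{proof}
Being bounded and upper semicontinuous, $\lambda_+=\max(\lambda,0)$ is the pointwise limit of a uniformly bounded sequence of smooth functions $f_j>\lambda_+$. Since $\lambda_+(\lambda_+-\lambda)=0$, dominated convergence provides a smooth $f$ with
\begin{equation}\label{f}
f>\lambda_+,\qquad 3\int f(f-\lambda)\,dv\leq\delta .
\end{equation}
Apply Lemma \ref{eigen}(i), and replace $g$, $f$, $\lambda$ by $u^2g$, $u^{-2}f$, $u^{-2}\lambda$. This preserves \eqref{f}, and now $R=\mu f$ with $\mu>0$. By \eqref{Bochner},
\[
0\leq3\int|\nabla\omega|^2\,dv=\int(6\lambda-R)|\omega|^2\,dv\leq(6-\mu)\int f|\omega|^2\,dv .
\]
Thus $\mu\leq6$, that is, $0<R\leq6f$. It follows from \eqref{normK} and \eqref{sigma2} that
\begin{align*}
\|K\|^2+\frac12|E|^2-\|W^+\|^2+4\sigma_2(P)&=\frac1{12}R(R-6\lambda)\\
&\leq\frac12R(f-\lambda)\leq3f(f-\lambda).
\end{align*}
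Integrating and using \eqref{f}, we obtain \eqref{deficit}.
\end{proof}

\begin{remark}
Letting $\delta\to0$ in \eqref{deficit} recovers Gursky's inequality \cite{Gur98}: if $Y>0$ and $b_2^+(M^4)>0$, then
\begin{equation}\label{Gursky}
\int\|W^+\|^2\,dv\geq4\int\sigma_2(P)\,dv .
\end{equation}
\end{remark}

\section{The proofs of Theorems A and B}

\begin{proof}[Proof of Theorem B]
The hypotheses and the conclusion are conformally invariant. Since the inequality \eqref{pinchB} is strict, Proposition \ref{gauge} and Lemma \ref{eigen}(ii) allow us to assume that $R>0$ and
\[
\|K\|_{L^2}^2+\frac12\|E\|_{L^2}^2<4\epsilon\int\sigma_2(P)\,dv\leq\frac{\epsilon}{24}Y^2 .
\]
By the Cauchy--Schwarz inequality and the choice $\epsilon=\frac1{123}$,
\[
8\|K\|_{L^2}+3\|E\|_{L^2}<\sqrt{64+18}\,\sqrt{\frac{\epsilon}{24}}\;Y=\frac Y6 .
\]
We can therefore define $c>0$ by
\begin{equation}\label{c}
c^2=\frac Y6-3\|E\|_{L^2}>8\|K\|_{L^2}.
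\end{equation}

For $t>0$ set
\[
\rho_t=(|\omega|^2+t^2)^{1/2},\qquad A_t=\rho_t^{-1}\nabla\omega,\qquad X(t)=\|A_t\|_{L^4}.
\]
Each $A_t$ is a smooth $\Lambda^+$-valued one-form. Since $|\omega|\leq\rho_t$ and $|d\rho_t|\leq|\nabla\omega|$, inequality \eqref{Leibniz} and Lemma \ref{Domega} give
\[
|\D A_t|\leq\frac{2\|K\|\,|\omega|}{\rho_t}+\frac{|d\rho_t|\,|\nabla\omega|}{\rho_t^2}\leq2\|K\|+|A_t|^2 .
\]
Taking $L^2$ norms and applying Lemma \ref{coercive}, we find
\[
cX(t)\leq2\|K\|_{L^2}+X(t)^2 .
\]
If $X(t)=c/2$, this reads $c^2\leq8\|K\|_{L^2}$, contrary to \eqref{c}. But $X$ is continuous on $(0,\infty)$, and $X(t)\leq t^{-1}\|\nabla\omega\|_{L^4}\to0$ as $t\to\infty$. Consequently
\[
\|d\log\rho_t\|_{L^4}\leq X(t)<\frac c2\qquad\text{for all }t>0 .
\]
By Lemma \ref{zeros}, $\omega$ has no zeros.
\end{proof}

\begin{proof}[Proof of Theorem A]
Since $b_2^+(M^4)>0$, there is a self-dual harmonic two-form $\omega\not\equiv0$. As \eqref{pinchA} implies \eqref{pinchB}, Theorem B shows that $\omega\wedge\omega=|\omega|^2\,dv$ is everywhere positive. Thus $\omega$ is a symplectic form inducing the given orientation. By Lemma \ref{eigen}(i), $M^4$ also has a metric of positive scalar curvature, so it is one of the manifolds $N\#k\overline{\CP}{}^2$ of Theorem \ref{LOO}. Its signature $\tau$ is $1-k$ if $N=\CP^2$, and $-k$ otherwise. The signature formula, \eqref{Gursky} and \eqref{pinchA} give
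\[
12\pi^2\tau=2\int\|W^+\|^2\,dv-\int\|W\|^2\,dv>4(1-\epsilon)\int\sigma_2(P)\,dv\geq0 .
\]
Hence $N=\CP^2$ and $k=0$.
\end{proof}

\end{document}
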